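\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\Pp}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\mon}{mon}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Monomial convergence on $\ell_r$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1<r\le 2$, Galicer, Mansilla, Muro and Sevilla-Peris identified the set of monomial convergence of $H_b(\ell_r)$ with the Marcinkiewicz sequence space of symbol $\log(n+1)^{1-1/r}$. We give a short, self-contained proof of both inclusions. All monomials that involve the same variables are estimated on a single polydisc, where they add up as a product of geometric series. The same estimate quickly gives stronger forms of the lower inclusions that those authors obtained for $H_\infty(B_{\ell_r})$ and for the $m$-homogeneous polynomials on $\ell_r$.
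\end{abstract}

\maketitle

\section{Introduction and main results}

The power series of an entire function of finitely many variables converges absolutely at every point. A holomorphic function $f$ on a sequence space also has a power series $\sum_\alpha c_\alpha(f)z^\alpha$, determined by its restrictions to the subspaces $\CC^n$, but this series may diverge at points with infinitely many non-zero coordinates. For a family $\mathcal F$ of holomorphic functions one therefore asks for its \emph{set of monomial convergence}
\[
\mon\mathcal F=\Big\{z\in\CC^\NN:\ \sum_\alpha|c_\alpha(f)z^\alpha|<\infty\ \text{ for all } f\in\mathcal F\Big\}.
\]
By results of Ryan \cite{Ry} and Lempert \cite{Le}, no point is lost on $\ell_1$. On $\ell_r$ with $r>1$ these sets are much smaller than the whole space, as was shown by Defant, Maestre and Prengel \cite{DMP}; finer estimates are due to Bayart, Defant and Schl\"uters \cite{BDS}. For the space $H_b(\ell_r)$ of entire functions of bounded type and $1<r\le2$, Galicer, Mansilla, Muro and Sevilla-Peris \cite[Theorem~4.1]{GMMS} found the exact answer:
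\begin{equation}\label{eq:main}
\mon H_b(\ell_r)=\Big\{z\in\CC^\NN:\ \sup_{n\ge1}\frac{z_1^*+\dots+z_n^*}{\log(n+1)^{1-1/r}}<\infty\Big\},
\end{equation}
where $z^*$ is the decreasing rearrangement of $z$. The purpose of this note is to give a simpler proof of their theorem (Theorem~\ref{thm:main} below).

The harder half of \eqref{eq:main} is the lower inclusion $\supset$. In \cite{GMMS} it is deduced from an inequality for $m$-homogeneous polynomials whose constant grows exponentially with $m$. That inequality rests on the coefficient estimate \cite[Lemma~3.5]{BDS} and on a splitting of each multi-index into a tetrahedral and an even part. Wang \cite[Lemma~5.4 and Proposition~5.8]{Wa} has recently given another proof, as part of a study of all the classical sequence spaces. It also proceeds degree by degree: the multi-indices are sorted by their degrees on an initial block and on dyadic blocks of coordinates, and \cite[Theorem~3.2]{BDS} is then applied.

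Our proof of this inclusion uses neither homogeneous expansions nor any count of exponent patterns. Its main point is the identity
\begin{equation}\label{eq:key}
\sum_{\supp\alpha=S}\ \prod_{j\in S}\Big(\frac{z_j}{z_j+t}\Big)^{\alpha_j}
=\prod_{j\in S}\ \sum_{i=1}^\infty\Big(\frac{z_j}{z_j+t}\Big)^{i}
=\prod_{j\in S}\frac{z_j}{t},
\end{equation}
valid for a finite set $S\subset\NN$, $z_j\ge0$ and $t>0$. It shows that Cauchy's inequality on the polydisc of radii $z_j+t$ takes care of all the monomials with support $S$ at once, whatever their degrees. If $t$ is a fixed multiple of $(\card S)^{-1/r}$, all these polydiscs lie in one ball of $\ell_r$.

Two ingredients come from earlier work. Treating the variable of largest index by duality is the idea of \cite[Lemma~3.5]{BDS}, and \eqref{eq:last} below is a version of that lemma on a different polydisc. Grouping monomials by their support is used systematically by Defant, Galicer and Masty\l o; the closest statements are \cite[Lemmas~2.3 and~3.2]{DGM1} and \cite[Proposition~4.3]{DGM2}. There the degree or the exponents are bounded and the possible patterns are counted. The radii in \eqref{eq:key} make this unnecessary.

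For the upper inclusion we keep the test polynomials of \cite{GMMS}, which are multinomial expansions with random unimodular factors. In \cite{GMMS} their norms are bounded by quoting the Kahane--Salem--Zygmund type inequality of Boas \cite{Bo} and Bayart \cite{Ba}. A cruder bound is enough, and we prove it from orthogonality and the mean value property. We then write down a function whose expansion diverges, so no closed graph argument is needed.

The whole proof is in Section~\ref{sec:Hb}. Section~\ref{sec:cons}, which is not needed for it, derives the lower inclusions of \cite[Theorems~5.1 and~6.1]{GMMS} from the same estimate.

\section{Preliminaries}

Throughout, $1<r\le2$, and $p'$ denotes the conjugate exponent of $p$. We write $e_k$ for the unit vectors, $\one_S$ for the indicator sequence of $S\subset\NN$, and $B_{\ell_r}$ for the open unit ball of $\ell_r$. An entire function on $\ell_r$ belongs to $H_b(\ell_r)$ if it is bounded on every ball. The bounded holomorphic functions on $B_{\ell_r}$ form $H_\infty(B_{\ell_r})$, and $\Pp(^m\ell_r)$ is the space of continuous $m$-homogeneous polynomials, with norm $\|P\|=\sup_{B_{\ell_r}}|P|$.

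A multi-index is a finitely supported sequence $\alpha$ of non-negative integers. We put $\supp\alpha=\{j:\alpha_j\ne0\}$, $|\alpha|=\sum_j\alpha_j$, $\alpha!=\prod_j\alpha_j!$ and $c_\alpha(f)=\partial^\alpha f(0)/\alpha!$.

The decreasing rearrangement $z^*$ of $z\in\CC^\NN$ satisfies
\[
z_1^*+\dots+z_n^*=\sup_{\card J=n}\ \sum_{j\in J}|z_j|,
\]
both sides being infinite when $z$ is unbounded. The right-hand side of \eqref{eq:main} is the Marcinkiewicz space $m_{\Psi_r}$ of symbol $\Psi_r(n)=\log(n+1)^{1/r'}$. Its elements satisfy $z_n^*=O(\Psi_r(n)/n)$, so $m_{\Psi_r}\subset\ell_r$.

\begin{remark}\label{rem:order}
As is well known (see \cite[Section~3]{GMMS}), to prove that $z\in\ell_r$ lies in the set of monomial convergence of one of the three spaces above we may assume $z=z^*$. Indeed, there is an injection $\pi:\NN\to\NN$ whose range contains the support of $z$ and such that $z_k^*=|z_{\pi(k)}|$. Composition with the isometry $Uw=\sum_kw_ke_{\pi(k)}$ preserves each of the three spaces, and
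$\sum_\alpha|c_\alpha(f)z^\alpha|=\sum_\alpha|c_\alpha(f\circ U)|\,(z^*)^\alpha$.
\end{remark}

\section{Monomial convergence for entire functions of bounded type}\label{sec:Hb}

\begin{theorem}[Galicer, Mansilla, Muro and Sevilla-Peris]\label{thm:main}
If $1<r\le2$, then
\[
\mon H_b(\ell_r)=m_{\Psi_r}.
\]
\end{theorem}

The proofs of the two inclusions are independent of each other.

\subsection{The upper inclusion \texorpdfstring{$\mon H_b(\ell_r)\subset m_{\Psi_r}$}{}}

We need polynomials with large coefficients and small norm. As in the classical Salem--Zygmund method (see \cite{Ka}), we bound the supremum of a random polynomial by an integral and then take expectations.

\begin{lemma}\label{lem:random}
For all $m,n\in\NN$ there are complex numbers $\veps_\alpha$ of modulus one such that the polynomial in $n$ variables
\[
P_\veps(w)=\sum_{\alpha\in\NN_0^n,\ |\alpha|=m}\veps_\alpha\frac{m!}{\alpha!}\,w^\alpha
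\]
satisfies $\|P_\veps\|\le2^{m+1}\sqrt n\;m!^{1/r'}$.
\end{lemma}

\begin{proof}
Let $a$ be a finite vector, $k\in\NN$ and $1<p\le2$. Since $\|\cdot\|_2\le\|\cdot\|_p$ and $k!/\gamma!\le k!$, the multinomial formula gives
\begin{equation}\label{eq:multi}
\Big(\sum_{|\gamma|=k}\Big|\frac{k!}{\gamma!}a^\gamma\Big|^2\Big)^{1/2}
\le\Big(k!^{\,p-1}\sum_{|\gamma|=k}\frac{k!}{\gamma!}|a^\gamma|^p\Big)^{1/p}
=k!^{1/p'}\|a\|_p^k.
\end{equation}
Let the $\veps_\alpha$ be independent and uniformly distributed on the unit circle. Fix $w\in\CC^n$ and put $a_\alpha=\frac{m!}{\alpha!}w^\alpha$. Then $P_\veps(w)^n=(\sum_\alpha a_\alpha\veps_\alpha)^n=\sum_{|\gamma|=n}\frac{n!}{\gamma!}a^\gamma\veps^\gamma$, and the monomials $\veps^\gamma$ are orthonormal. Using \eqref{eq:multi} with $(k,p)=(n,2)$ and then with $(k,p)=(m,r)$, we get
\begin{equation}\label{eq:moment}
\EE|P_\veps(w)|^{2n}\le n!\,\|a\|_2^{2n}\le\big(\sqrt n\;m!^{1/r'}\|w\|_r^m\big)^{2n}.
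\end{equation}
Let $B$ be the unit ball of $(\CC^n,\|\cdot\|_r)$. It is invariant under multiplication by unimodular scalars, so the value of the polynomial $P_\veps^{2n}$ at $u\in B$ is its mean over $u+B\subset2B$. Hence
\[
\|P_\veps\|^{2n}\le\frac1{\vol B}\int_{2B}|P_\veps(w)|^{2n}\,dw.
\]
Since $\vol(2B)=2^{2n}\vol B$, \eqref{eq:moment} yields $\EE\|P_\veps\|^{2n}\le(2^{m+1}\sqrt n\;m!^{1/r'})^{2n}$. Some choice of $\veps$ therefore satisfies the stated bound.
\end{proof}

\begin{proof}[Proof of the upper inclusion in Theorem~\ref{thm:main}]
Let $z\notin m_{\Psi_r}$. Since $\log(n+1)$ is comparable to $m$ for $2^{m-1}\le n\le2^m$, there are an infinite set $I\subset\NN$ and sets $J_m\subset\NN$ with $2^m$ elements, $m\in I$, such that
\[
b_m:=\sum_{j\in J_m}|z_j|>0\qquad\text{and}\qquad \frac{b_m}{m^{1/r'}}\longrightarrow\infty\quad(m\in I,\ m\to\infty).
\]
Let $P_m$ be the $m$-homogeneous polynomial of Lemma~\ref{lem:random} in the $2^m$ variables indexed by $J_m$. Then $\|P_m\|^{1/m}\le6m^{1/r'}=o(b_m)$, so
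\[
f=\sum_{m\in I}b_m^{-m}P_m
\]
converges uniformly on every ball and $f\in H_b(\ell_r)$. By the multinomial formula, $\sum_{|\alpha|=m}|c_\alpha(f)z^\alpha|=1$ for every $m\in I$. Thus $z\notin\mon H_b(\ell_r)$.
\end{proof}

\subsection{The lower inclusion \texorpdfstring{$m_{\Psi_r}\subset\mon H_b(\ell_r)$}{}}\label{sec:lower}

For a non-negative $z\in\ell_r$ we write
\[
\sigma_n=\sum_{j\le n}z_j\qquad\text{and}\qquad T_n=\Big(\sum_{j\ge n}z_j^r\Big)^{1/r}.
\]
The linear part of a monomial expansion converges absolutely on all of $\ell_r$, because its coefficients belong to $\ell_{r'}$. The remaining terms are controlled by the following estimate.

\begin{proposition}\label{prop:key}
Let $z\in\ell_r$ be non-negative, and let $R,t_1,t_2,\ldots$ be positive numbers such that
\begin{equation}\label{eq:fit}
\|z+t_s\one_S\|_r\le R\qquad\text{whenever }\card S=s\ge1.
\end{equation}
Let $f$ be holomorphic and bounded on $R_1B_{\ell_r}$, where $R_1>R$, and put $M=\sup|f|/(R_1-R)$. Then
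\begin{equation}\label{eq:bound}
\sum_{|\beta|\ge2}|c_\beta(f)|\,z^\beta\le M\sum_{s=1}^\infty\frac{1}{t_s^{\,s}\,(s-1)!}\sum_{n=1}^\infty z_n\,\sigma_n^{s-1}\,T_n.
\end{equation}
If $f\in\Pp(^m\ell_r)$, the sum over $s$ may be restricted to $s\le m-1$.
\end{proposition}

We first check that this estimate gives the inclusion.

\begin{proof}[Proof of the lower inclusion in Theorem~\ref{thm:main}]
Let $z\in m_{\Psi_r}$. By Remark~\ref{rem:order} we may assume $z=z^*$. Choose $A>0$ such that $\sigma_n\le A\log(n+1)^{1/r'}$ for all $n$, take any $\tau>e^{1/r}A$, and put $t_s=\tau s^{-1/r}$. Then \eqref{eq:fit} holds with $R=\|z\|_r+\tau$. Proposition~\ref{prop:key} thus applies to every $f\in H_b(\ell_r)$, and it remains to see that the double series in \eqref{eq:bound} converges.

Fix $0<\delta<1$ so close to $1$ that $D=A\delta^{-1/r'}$ still satisfies $\tau>e^{1/r}D$. The inequality $x^k\le k!\,e^x$, applied to $x=s$ and to $x=\delta\log(n+1)$, gives
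\[
t_s^{-s}\le\tau^{-s}(se^s)^{1/r}\,(s-1)!^{1/r}
\qquad\text{and}\qquad
\sigma_n^{s-1}\le D^{s-1}(n+1)^{\delta/r'}\,(s-1)!^{1/r'}.
\]
The factorials cancel, and the double series is at most
\[
\Big(\sum_{s=1}^\infty\frac{(se^s)^{1/r}D^{s-1}}{\tau^s}\Big)\Big(\sum_{n=1}^\infty z_nT_n\,(n+1)^{\delta/r'}\Big).
\]
The first factor is finite because $\tau>e^{1/r}D$. For the second, let $\eta=(1-\delta)/(3r')$. We have $z_n\le\sigma_n/n=O(n^{-1+\eta})$, and hence $T_n=O(n^{-1/r'+\eta})$. The general term is therefore $O(n^{-1-\eta})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Write $c_\beta=c_\beta(f)$. Fix a non-empty finite set $S\subset\NN$ and put
\[
s=\card S,\qquad n=\max S,\qquad \rho=\sum_{j\in S}(z_j+t_s)e_j,
\]
so that $\|\rho\|_r\le R$. For a finitely supported vector $v$, the one-variable Cauchy estimate shows that the directional derivative $\partial_vf=\sum_kv_k\partial_kf$ is bounded by $M\|v\|_r$ on the closed ball of radius $R$. If $\supp\alpha=S$, Cauchy's inequality on the polydisc of radii $(\rho_j)_{j\in S}$ then gives
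\[
\Big|\sum_k(\alpha_k+1)\,c_{\alpha+e_k}v_k\Big|=|c_\alpha(\partial_vf)|\le\frac{M\|v\|_r}{\rho^\alpha}.
\]
Take $v$ supported on $\{n,\dots,N\}$, with $|v_k|=z_k$ and $c_{\alpha+e_k}v_k\ge0$ there. Letting $N\to\infty$ we obtain
\begin{equation}\label{eq:last}
\sum_{k\ge n}|c_{\alpha+e_k}|\,z_k\le\frac{MT_n}{\rho^\alpha}.
\end{equation}
Now multiply by $z^\alpha$ and sum over all $\alpha$ with support $S$. By \eqref{eq:key},
\begin{equation}\label{eq:support}
\sum_{\supp\alpha=S}\ \sum_{k\ge n}|c_{\alpha+e_k}|\,z^{\alpha+e_k}
\le MT_n\sum_{\supp\alpha=S}\frac{z^\alpha}{\rho^\alpha}
=\frac{MT_n}{t_s^{\,s}}\prod_{j\in S}z_j.
\end{equation}
Every $\beta$ with $|\beta|\ge2$ can be written uniquely as $\alpha+e_k$ with $\alpha\ne0$ and $k\ge\max\supp\alpha$. Hence the left-hand sides of \eqref{eq:support}, summed over $S$, give the left-hand side of \eqref{eq:bound}. On the right we use
\[
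\sum_{\card S=s,\ \max S=n}\ \prod_{j\in S}z_j\le z_n\,\frac{\sigma_n^{s-1}}{(s-1)!},
\]
which holds because each product over $s-1$ distinct indices $j<n$ occurs $(s-1)!$ times in the expansion of $\sigma_n^{s-1}$. This proves \eqref{eq:bound}. Finally, if $f\in\Pp(^m\ell_r)$, the left-hand side of \eqref{eq:support} vanishes for $s\ge m$.
\end{proof}

\section{Some consequences}\label{sec:cons}

\subsection{Bounded holomorphic functions on \texorpdfstring{$B_{\ell_r}$}{the ball}}

In \cite[Theorem~5.1]{GMMS} the next inclusion is proved with $2e\|\id:m_{\Psi_r}\to\ell_r\|^r$ in place of $e$. Testing on $e_1$ shows that this constant is at least $2e\log2>e$.

\begin{corollary}
Let $z\in\ell_r$ and $L=\limsup_n(z_1^*+\dots+z_n^*)/\Psi_r(n)$. If $eL^r+\|z\|_r^r<1$, then $z\in\mon H_\infty(B_{\ell_r})$.
\end{corollary}

\begin{proof}
We may assume $z=z^*$. Since $T_n\to0$, we can choose $A>L$, $\tau>e^{1/r}A$, $K\in\NN$ and $0<R<1$ with $\|z\|_r^r+(T_K+\tau)^r<R^r$. If $\card S=s$, then
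\[
\|z+\tau s^{-1/r}\one_S\|_r^r\le\sum_{j<K}(z_j+\tau s^{-1/r})^r+(T_K+\tau)^r,
\]
and the right-hand side is less than $R^r$ for all large $s$. Put $t_s=\tau s^{-1/r}$ for those $s$, and $t_s=(R-\|z\|_r)s^{-1/r}$ for the finitely many others. Then \eqref{eq:fit} holds, so Proposition~\ref{prop:key} applies to every $f\in H_\infty(B_{\ell_r})$.

As $A>L$, there is $N\in\NN$ such that $\sigma_n\le A\log(n+N)^{1/r'}$ for all $n$. The computation in Section~\ref{sec:lower}, with $n+N$ in place of $n+1$, shows that the double series in \eqref{eq:bound} converges. The exceptional values of $t_s$ only multiply finitely many terms of the outer sum by constants.
\end{proof}

\subsection{Homogeneous polynomials}

Let $m\ge2$ and $q=(mr')'$. The Lorentz space $\ell_{q,p}$ consists of the sequences with $\sum_nn^{p/q-1}(z_n^*)^p<\infty$, and it grows with $p$. Interpolation on cones is used in \cite[Theorem~6.1]{GMMS} to show that $\ell_{q,p}\subset\mon\Pp(^m\ell_r)$ for certain $p<m$; for $m\ge5$ the value is $p=m/\log m$. Wang \cite{Wa} has since determined $\mon\Pp(^m\ell_r)$ completely, so we claim no novelty for the next statement and include it only for its proof.

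\begin{corollary}
For every $m\ge2$ we have $\ell_{q,m}\subset\mon\Pp(^m\ell_r)$.
\end{corollary}

\begin{proof}
Since $q<r$, we have $\ell_{q,m}\subset\ell_r$. Let $0\ne z=z^*\in\ell_{q,m}$ and apply Proposition~\ref{prop:key} with $t_s=s^{-1/r}$. As $\sigma_n\ge z_1>0$, it is enough to show that $\sum_nz_n\sigma_n^{m-2}T_n<\infty$.

Because $z$ is decreasing, the sequence $a_i=2^{i/q}z_{2^i}$, $i\ge0$, belongs to $\ell_m$. So does the convolution $b_i=\sum_{l\ge0}2^{-|i-l|/q'}a_l$. Note that $\frac1q-\frac1r=\frac{m-1}{q'}$. For $2^i\le n<2^{i+1}$ we therefore have $z_n\le2^{-i/q}b_i$ and
\[
\sigma_n\le\sum_{l\le i}2^lz_{2^l}\le2^{i/q'}b_i,
\qquad
T_n\le\sum_{l\ge i}2^{l/r}z_{2^l}\le2^{-i(m-1)/q'}b_i.
\]
Thus $z_n\sigma_n^{m-2}T_n\le2^{-i}b_i^m$ for these $n$, and the series is at most $\sum_ib_i^m<\infty$.
\end{proof}

\end{document}
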